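# How many divisions have to wait?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Robust division returns the quotient of two reals $0\le x\le y$, and may return any number in $[0,1]$ if $y=0$. Kihara and Pauly showed that, under Weihrauch reducibility, nested robust divisions can be arranged in two rounds of concurrent calls, but not in one. We determine the least possible size of the second round, for any number of nested rounds of any sizes. For example, to simulate $s\ge3$ consecutive divisions, exactly $3\cdot2^{s-3}-1$ divisions have to wait for the second round, however many are made in the first. The upper bounds are computable, and the lower bounds hold for continuous reductions.

We also show that one robust division, followed by any discontinuous problem with answers in $\mathbb N$, does not reduce to convex choice in any finite dimension.

## 1 Introduction

A calculation with real numbers often divides by a quantity that was itself obtained by dividing. If some of the divisors may be zero, each of these steps needs the non-computable operation *robust division*, $\mathrm{rDiv}$. Suppose that we may order as many robust divisions as we like at the start, but have to pay for those we order after seeing the first answers. What is the least we can pay?

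Kihara and Pauly [3] proved that the price is finite and need not be zero. Their main theorem is
$$\mathrm{LLPO}\star\mathrm{rDiv}\not\le_{\mathrm W}\mathrm{rDiv}^k\qquad\text{for all }k.$$
Their upper bounds, when iterated, simulate $s$ consecutive divisions with $2^{s-1}-1$ divisions in the second round. This leaves open whether a single division in the second round might always suffice, and we know of no later result that excludes this.

Theorem 2 gives the exact price for every sequence of rounds. The theorem of [3] is the lower bound in its smallest case. Two ideas in the proof come from [3]: an adversary can exhaust the finitely many collapses available to concurrent calls, and an algorithm can prepare candidates for the possible patterns of collapses and then select one by finite choice.

In later work [4], Kihara and Pauly proved $\mathrm{XC}_1\star\mathrm{rDiv}\not\le_{\mathrm W}\mathrm{XC}_k$, where $\mathrm{XC}_k$ is convex choice in dimension $k$. Both sides are stronger here than in their first separation. Theorem 11 implies both separations. It keeps $\mathrm{XC}_k$ on the right, and uses a problem even weaker than $\mathrm{LLPO}$ on the left.

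## 2 Background

### Weihrauch reducibility

We follow the notation of [3]. Thus $f^k$ stands for $k$ concurrent calls to $f$, with $f^0=\mathrm{id}$, and $f^*$ for a finite number of concurrent calls specified in the input. A problem reduces to $f\star g$ iff it can be solved by a call to $g$ followed by a call to $f$, with computations before, between and after them [2]. In a longer product, the rightmost factor is called first. We write $f^{(s)}$ for $s$ consecutive calls.

Continuous Weihrauch reducibility, that is, reducibility relative to some oracle, is denoted by $\le^*_{\mathrm W}$.

### Closed sets

Let $\mathcal C=\{0,1\}^{\mathbb N}$. A closed subset of a finite product of copies of $\mathcal C$ and discrete spaces is named by an enumeration of basic clopen sets exhausting its complement. Sections of closed sets are computable, and so are projections along compact factors. We will often use the following observation:

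> If $F'\subseteq F$ are closed, then every name of $F$ is a limit of names of $F'$.

### Special Weihrauch degrees

Each of the following problems asks for a point in a given non-empty closed set.

- $\mathsf A$, *all-or-unique choice*: the set is $\mathcal C$ or a singleton in $\mathcal C$.
- $\mathrm C_r$: the set is contained in $\{0,\dots,r-1\}$.
- $\mathrm{ACC}_{\mathbb N}$: the set is contained in $\mathbb N$ and omits at most one number [1].
- $\mathrm{XC}_k$: the set is a convex subset of $[0,1]^k$ [5].

Robust division is equivalent to $\mathsf A$, and to all-or-unique choice on $[0,1]$; see [3]. In particular, $\mathsf A^k\le_{\mathrm W}\mathrm{XC}_k$. We also have $\mathrm C_2\equiv_{\mathrm W}\mathrm{LLPO}$ and $\mathrm C_{r+1}\le_{\mathrm W}\mathrm{LLPO}^r\le_{\mathrm W}\mathsf A^r$ [7].

## 3 Rounds of robust division

A *box* in $\mathcal C^m$ is a product of $m$ sets, each of which is $\mathcal C$ or a singleton. Thus $\mathsf A^m$ is choice for boxes. The *dimension* of a box $B$ is the number of its factors equal to $\mathcal C$. The retraction $\rho_B:\mathcal C^m\to B$ overwrites each coordinate belonging to a singleton factor with the value of that factor.

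**Lemma 1.** Suppose that names of boxes $B_j$ converge to a name of a box $B$.

1. If $z_j\in B_j$ and $z_j\to z$, then $z\in B$.
2. $\dim B_j\le\dim B$ for all large $j$.
3. If $\dim B_j=\dim B$ for all large $j$, then $\rho_{B_j}(z)\to\rho_B(z)$ for every $z$.

*Proof.* By compactness, any clopen set disjoint from $B$ is excluded by a finite prefix of its name, and so is disjoint from $B_j$ for large $j$. This gives (1). It also shows that if a factor of $B$ is $\{x\}$, then the corresponding factors of the $B_j$ are eventually singletons converging to $x$. This gives (2) and (3). ∎

Fix $a,n,m_1,\dots,m_n\ge1$. Let $Y_0$ be a one-point space, and let $Y_i=\mathcal C^{m_i}\times Y_{i-1}$. We call the factor $\mathcal C^{m_i}$ *level $i$*. The only *tower* in $Y_0$ is $Y_0$ itself. For $i\geq1$, a closed subset of $Y_i$ is a *tower* if its projection to level $i$ is a box, called its *top box*, and all its non-empty sections are towers in $Y_{i-1}$.

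From a name of an instance of $\mathsf A^a\star\mathsf A^{m_1}\star\dots\star\mathsf A^{m_n}$ we can compute the closed set $F\subseteq Y_n\times\mathcal C^a$ of correct sequences of oracle answers. To do so, run the computation on the proposed answers, and reject them once one is refuted by the corresponding query. The projection of $F$ to $Y_n$ is a tower, and the non-empty fibres of $F$ over $Y_n$ are boxes. We call closed sets with these two properties *answer sets*. Any point of $F$ lets us solve the instance.

For lower bounds we use the spaces $X_i=Y_i\times\{0,\dots,a\}$, whose last coordinate we call the *colour*. Let $\pi:X_i\to Y_i$ be the projection, and write $F[y]$ for the fibre of a set $F$ over $y$. A *coloured tower* is a closed set $F\subseteq X_i$ such that $\pi(F)$ is a tower. Choosing one level after another shows that
$$\text{choice for coloured towers in }X_n\ \le_{\mathrm W}\ \mathrm C_{a+1}\star\mathsf A^{m_1}\star\dots\star\mathsf A^{m_n}.\tag{1}$$

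A *string* of length $i$ is a tuple $d=(d_i,\dots,d_1)$ of integers with $0\le d_j\le m_j$. Strings of the same length are ordered lexicographically, and $d^+$ denotes the successor of a non-maximal string $d$. We write $\mathbf 0$ for a string of zeros. The empty string counts both as $\mathbf 0$ and as maximal.

## 4 Many rounds versus two rounds

For $0\le i\le n$ put
$$M_i=m_1+\dots+m_i,\qquad U_i=\prod_{j=i+1}^n(m_j+1).$$
Define
$$\lambda=\begin{cases}U_0-1&\text{if }M_n\le a,\\ U_0-(M_r-a)\,U_r-1&\text{if $r$ is least with }M_r>a.\end{cases}$$

**Theorem 2.** Let $\mathrm C_{a+1}\le_{\mathrm W}f\le_{\mathrm W}\mathsf A^a$, and let $T=f\star\mathsf A^{m_1}\star\dots\star\mathsf A^{m_n}$. For every $l\ge0$, the following are equivalent:

1. $T\le_{\mathrm W}\mathsf A^l\star\mathsf A^k$ for some $k$.
2. $T\le^*_{\mathrm W}\mathsf A^l\star\mathsf A^*$.
3. $l\ge\lambda$.

For $a=n=m_1=1$ we have $\lambda=1$, and the case $l=0$ is the main theorem of [3]. More generally, taking $n=1$ gives the following.

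**Corollary 3.** We have $\mathrm C_{a+1}\star\mathsf A^m\le_{\mathrm W}\mathsf A^l\star\mathsf A^*$ iff $l\ge\min\{a,m\}$. Hence
$$\mathsf A^*<_{\mathrm W}\mathsf A\star\mathsf A^*<_{\mathrm W}\mathsf A^2\star\mathsf A^*<_{\mathrm W}\cdots.$$

If there are at least three rounds and all have the same size, then $r=2$.

**Corollary 4.** For $s\ge3$ and $m\geq1$,
$$(\mathsf A^m)^{(s)}\le_{\mathrm W}\mathsf A^l\star\mathsf A^*\iff l\ge(m^2+m+1)(m+1)^{s-3}-1.$$
In particular, $\mathrm{rDiv}^{(s)}\le_{\mathrm W}\mathrm{rDiv}^l\star\mathrm{rDiv}^*$ iff $l\ge3\cdot2^{s-3}-1$.

The implication $1\Rightarrow2$ in Theorem 2 is trivial. We prove $2\Rightarrow3$ first, and then $3\Rightarrow1$.

### The lower bound

Define the *height* of a string recursively. The empty string has height $0$. If $d=(t,e)$ has length $i$ and first digit $t$, let
$$h(d)=\begin{cases}M_i-t&\text{if }e=\mathbf0,\\ h(e)&\text{otherwise.}\end{cases}$$
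Note that $h(e)\le h(d)\le M_i$. We claim that
$$\text{exactly $\lambda$ non-maximal strings $d$ of length $n$ satisfy }h(d)\le a.\tag{2}$$
There are $U_0$ strings of length $n$, and the maximal one has height $0$. If $M_n\le a$, all have height at most $a$. Otherwise, $h(d)>a$ holds iff $d_{r-1}=\dots=d_1=0$ and $d_r<M_r-a$. Since $M_r-a\le m_r$, there are $(M_r-a)U_r$ such strings. This proves (2).

We will assign a family $\mathcal K_d$ of coloured towers to each string $d$. An adversary passes through these families in order, and each string counted in (2) will cost the reduction one call of its second round.

Let
$$Q_i^b=Y_i\times\{0,\dots,\min\{a,b\}\}.$$
For $t<m_i$, $v\in\mathcal C^t$ and sets $G_x\subseteq X_{i-1}$ indexed by $x\in\mathcal C$, write
$$\langle v,(G_x)\rangle=\{(v,x,u,\xi)\in X_i: x\in\mathcal C,\ u\in\mathcal C^{m_i-t-1},\ \xi\in G_x\}.$$

The family assigned to the empty string consists of all non-empty sets of colours. Now let $d=(t,e)$ have length $i\ge1$.

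- If $t=m_i$, then $\mathcal K_d$ consists of the sets $\{v\}\times G$ with $v\in\mathcal C^{m_i}$ and $G\in\mathcal K_e$.
- If $t<m_i$, the *fresh section* for $d$ is $Q_{i-1}^{M_i-t}$ if $e=\mathbf0$, and $Q_{i-1}^{M_i-t-1}$ otherwise. The family $\mathcal K_d$ consists of the sets $\langle v,(G_x)\rangle$ such that $v\in\mathcal C^t$, the map $x\mapsto G_x$ is locally constant, every $G_x$ is fresh or belongs to $\mathcal K_e$, and at least one $G_x$ is fresh.

By induction, each $F\in\mathcal K_d$ is a coloured tower, and $y\mapsto F[y]$ is locally constant on $\pi(F)$. Note also that $Q_i^{M_i}\in\mathcal K_{\mathbf0}$.

**Lemma 5.** Let $d$ have length $i$, let $b\ge M_i$, and let $R\subseteq X_i$ be finite. Suppose that $d\ne\mathbf0$, or that some colour $c\le\min\{a,b\}$ does not occur in $R$. Then $Q_i^b\setminus R$ contains a member of $\mathcal K_d$.

*Proof.* We use induction on $i$. For $i=0$ take $\{c\}$. Now let $d=(t,e)$.

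If $t>0$, choose $v\in\mathcal C^t$ such that no point of $R$ begins with $v$. If $t<m_i$, use $v$ and make all sections fresh. If $t=m_i$, take $\{v\}\times G$, where the induction hypothesis, applied to the empty set, provides $G\in\mathcal K_e$ inside $Q_{i-1}^b$.

If $t=0$, the hypothesis also holds for $e$ and the projection $R'$ of $R$ to $X_{i-1}$. So $Q^b_{i-1}\setminus R'$ contains some $G\in\mathcal K_e$. Make $G_x$ fresh on a non-empty clopen set containing no first coordinate of a point of $R$, and put $G_x=G$ elsewhere. ∎

**Lemma 6.** Let $d$ be non-maximal and $F\in\mathcal K_d$. Then $F$ contains some $E\in\mathcal K_{d^+}$. If $h(d)\le a$, we can choose $E$ such that:

- **(a)** $|F[y]|\ge2$ for every $y\in\pi(E)$;
- **(b)** for every finite $R\subseteq E$, the set $F\setminus R$ contains a member of $\mathcal K_d$.

*Proof.* We use induction on the length $i\ge1$ of $d=(t,e)$. If $t=m_i$, then $e$ is non-maximal, $d^+=(t,e^+)$ and $F=\{v\}\times G$. It suffices to apply the induction hypothesis to $G$.

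So let $t<m_i$ and $F=\langle v,(G_x)\rangle$. Let $Q$ be the fresh section for $d$, and put
$$Q'=Q_{i-1}^{M_i-t-1}\subseteq Q,\qquad L=\{x:G_x=Q\}.$$
The set $L$ is non-empty and clopen. We define $E=\langle v,(E_x)\rangle$ by cases.

*Suppose that $e$ is maximal*, so that $d^+=(t+1,\mathbf0)$. Choose $x_0\in L$. Put $E_{x_0}=Q'$, and $E_x=\emptyset$ for $x\ne x_0$. If $t+1<m_i$, then $Q'$ is the fresh section for $d^+$. If $t+1=m_i$, then $Q'=Q_{i-1}^{M_{i-1}}\in\mathcal K_{\mathbf0}$. In both cases $E\in\mathcal K_{d^+}$.

*Suppose that $e$ is not maximal*, so that $d^+=(t,e^+)$. Put $E_x=Q'$ for $x\in L$. For $x\notin L$, obtain $E_x\in\mathcal K_{e^+}$ from $G_x$ by the induction hypothesis, making the same choice for equal sets $G_x$. Since $e^+\ne\mathbf0$, the fresh section for $d^+$ is $Q'$. Hence $E\in\mathcal K_{d^+}$.

Now assume $h(d)\le a$. Then $h(e)\le a$, so the sets obtained by induction can be taken to satisfy (a) and (b).

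The set $Q$ has at least two colours. Indeed, if $e=\mathbf0$ then $M_i-t\ge1$, and otherwise $M_i-t-1\ge M_{i-1}\ge1$. Together with the induction hypothesis, this proves (a).

For (b), let $R\subseteq E$ be finite. For each of the finitely many values $G$ of $x\mapsto G_x$, let $R_G$ consist of those $\xi$ for which some $(v,x,u,\xi)\in R$ has $G_x=G$. Then $G\setminus R_G$ contains some $G'\in\mathcal K_e$:

- If $G\ne Q$, then either $R_G$ is empty or the induction hypothesis applies.
- If $G=Q$, then $R_G\subseteq Q'$ and Lemma 5 applies. For either $e\ne\mathbf0$, or the colour $M_i-t=h(d)\le a$ occurs in $Q$ and not in $Q'$.

Choose a non-empty clopen set $L'\subseteq L$ containing no $x$-coordinate of a point of $R$. Keep the fresh section on $L'$, and replace each section $G$ by $G'$ elsewhere. The result belongs to $\mathcal K_d$ and is contained in $F\setminus R$. ∎

Assume now that statement 2 of Theorem 2 holds. By (1), choice for coloured towers in $X_n$ reduces continuously to $\mathsf A^l\star\mathsf A^*$. Take a name of a member of $\mathcal K_{\mathbf0}$, and a prefix of it that determines the number $k$ of calls in the first round. Let $P$ be the set of names of coloured towers extending this prefix, and let $F(p)$ be the set named by $p$.

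For $p\in P$, the reduction first produces a box $Z(p)\subseteq\mathcal C^k$. For each $z\in Z(p)$, it then produces a box $W(p,z)\subseteq\mathcal C^l$. For each $w\in W(p,z)$, it finally produces a point $\varphi(p,z,w)\in F(p)$. This point and the names of the boxes depend continuously on the arguments. Put
$$S(p,z)=\{\varphi(p,z,w):w\in W(p,z)\},\qquad \mu(p)=\max_{z\in Z(p)}\dim W(p,z).$$
Thus $\emptyset\ne S(p,z)\subseteq F(p)$ and $0\le\mu(p)\le l$.

**Lemma 7.**

1. If $V$ is open and $S(p,z)\subseteq V$, then $S(p',z')\subseteq V$ for all $(p',z')$ near $(p,z)$ with $z'\in Z(p')$.
2. $\mu(p')\le\mu(p)$ for all $p'$ near $p$.
3. Let $E\subseteq F(p)$ be a coloured tower such that $\mu(q)\ge\mu(p)$ for all names $q\in P$ of $E$. Then $S(p,z)\subseteq E$ for some $z\in Z(p)$.

*Proof.* If (1) fails, there are $(p_j,z_j)\to(p,z)$ and $w_j\in W(p_j,z_j)$ with $\varphi(p_j,z_j,w_j)\notin V$. A cluster point $w$ of the $w_j$ belongs to $W(p,z)$ and satisfies $\varphi(p,z,w)\notin V$, a contradiction.

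Next let $p_j\to p$, and choose $z_j\in Z(p_j)$ attaining $\mu(p_j)$. After passing to a subsequence, $z_j\to z\in Z(p)$. By Lemma 1(2), for large $j$,
$$\mu(p_j)=\dim W(p_j,z_j)\le\dim W(p,z)\le\mu(p).$$
This proves (2).

For (3), take the $p_j$ to be names of $E$. Then equality holds throughout. By Lemma 1(3), every $w\in W(p,z)$ is a limit of points $w_j\in W(p_j,z_j)$. Since $E$ is closed and contains all $\varphi(p_j,z_j,w_j)$, it contains $\varphi(p,z,w)$. ∎

For a string $d$ of length $n$, let
$$\mu_d=\min\{\mu(p):p\in P,\ F(p)\in\mathcal K_d\}.$$
By Lemma 6 and Lemma 7(2), all these minima exist, and $\mu_{d^+}\le\mu_d$.

**Proposition 8.** If $d$ is non-maximal and $h(d)\le a$, then $\mu_{d^+}<\mu_d$.

*Proof.* Suppose that $\mu_{d^+}=\mu_d$. Call a set *large* if it contains a member of $\mathcal K_d$.

*Step 1: stabilising the first round.* Among the $p\in P$ with $F(p)\in\mathcal K_d$ and $\mu(p)=\mu_d$, choose one minimising $\kappa=\dim Z(p)$. Let $N$ be an open neighbourhood of $p$ in $P$ on which $\mu\le\mu_d$ and $\dim Z\le\kappa$. Put
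$$N'=\{q\in N:F(q)\text{ is large}\}.$$
Then $\dim Z(q)=\kappa$ for all $q\in N'$. Otherwise we could take $q'\in N$ near $q$, naming a member of $\mathcal K_d$, with $\dim Z(q')<\kappa$. It would satisfy $\mu(q')=\mu_d$, contrary to the choice of $p$.

*Step 2: following one answer to the first round.* Let $F=F(p)$, and take $E\subseteq F$ as in Lemma 6. By Lemma 7(3), there is $z\in Z(p)$ with $S(p,z)\subseteq E$. For $q\in N'$ put
$$z_q=\rho_{Z(q)}(z),\qquad S_q=S(q,z_q),\qquad\delta(q)=\dim W(q,z_q).$$
Then $z_p=z$. By Step 1 and Lemma 1(3), the map $q\mapsto z_q$ is continuous on $N'$. This has two consequences for $q\in N'$.

- **(i)** If $V$ is open and $S_q\subseteq V$, then $S_{q'}\subseteq V$ for all $q'\in N'$ near $q$.
- **(ii)** If $G\subseteq F(q)$ is a large coloured tower and $S_q\not\subseteq G$, then $\delta(q')<\delta(q)$ for all names $q'$ of $G$ near $q$.

Statement (i) follows from Lemma 7(1). If (ii) failed, Lemma 1(2) would give names $q_j\to q$ of $G$ with $\delta(q_j)=\delta(q)$. By Lemma 1(3), every point of $S_q$ would then be a limit of points of $S_{q_j}\subseteq G$. This is impossible, since $G$ is closed.

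*Step 3: choosing a resolution.* For $\nu\in\mathbb N$, partition $Y_n$ into the cylinders $C$ that fix the first $\nu$ bits of each coordinate. Call $C\times\{0,\dots,a\}$ a *column*, and each $C\times\{c\}$ a *cell*. Let $\sigma=(l+1)(a+1)$. For all sufficiently large $\nu$:

- **(a′)** in every column meeting $E$, all non-empty fibres of $F$ have at least two elements;
- **(b′)** removing from $F$ at most $\sigma$ cells that meet $E$ leaves a large set.

Property (a′) follows from (a), since the fibres of $F$ are locally constant on the compact set $\pi(F)$.

Suppose that (b′) fails for infinitely many $\nu$. For each of them, choose a tuple in $E^\sigma$ whose cells witness the failure. A subsequence of these tuples converges in $E^\sigma$. By (b), some member of $\mathcal K_d$ inside $F$ avoids the points of the limit tuple. Being closed, it avoids a neighbourhood of these points, and hence eventually avoids the chosen cells. This is a contradiction.

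Fix $\nu$ satisfying (a′) and (b′), and let $V$ be the union of the cells meeting $E$.

*Step 4: removing all outputs.* We construct names $q_0=p,q_1,\dots$ in $N'$ with
$$S_{q_j}\subseteq V,\qquad \delta(q_j)\le l-j,$$
such that $F(q_j)$ is obtained from $F$ by removing $j$ cells of $V$ lying in distinct columns. We call these columns *used*.

Suppose that $S_{q_j}$ meets a cell in an unused column. Remove this cell from $F(q_j)$, and call the result $G$. By (a′) we have $\pi(G)=\pi(F)$, so $G$ is a coloured tower. It is large by (b′), because $j+1\le l+1\le\sigma$. By (i) and (ii), any name of $G$ sufficiently near $q_j$ can serve as $q_{j+1}$.

As $\delta\ge0$, the construction stops at some $j\le l$. Then $S_{q_j}$ is contained in the union $V'$ of the cells of $V$ in used columns. There are at most $l(a+1)$ such cells. By (b′), there is $G\in\mathcal K_d$ with
$$G\subseteq F\setminus V'\subseteq F(q_j).$$
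A name $q$ of $G$ sufficiently near $q_j$ belongs to $N'$, and by (i) it satisfies $S_q\subseteq V'\cap G=\emptyset$. But $S_q$ is non-empty. ∎

By (2) and Proposition 8, the non-increasing sequence $(\mu_d)$ drops at least $\lambda$ times. Its values lie in $\{0,\dots,l\}$, so $l\ge\lambda$. This proves $2\Rightarrow3$.

### The upper bound

We use two simple ways of forming queries to $\mathsf A$.

First, let $D\subseteq\mathcal C$ be a closed set that equals $\mathcal C$ or has at most one point. The condition $D\ne\mathcal C$ is semidecidable. Once it is confirmed, we can compute a point $x$ with $D\subseteq\{x\}$, by repeatedly waiting until $D$ is confined to one half of the current cylinder. Hence we can compute a valid query to $\mathsf A$ that equals $D$ whenever $D\ne\emptyset$. In particular, we may query a set that is either a box or empty.

Second, a query can be *postponed* until a semidecidable event occurs. It remains $\mathcal C$ if the event never occurs. In particular, a point whose computation starts only after such an event can be submitted as a singleton and received as an answer.

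For a point $y$ of a tower $G\subseteq Y_n$, count on each level the singleton factors of the box met along $y$. These numbers form a string. The *profile* of $G$ is the greatest string obtained in this way.

**Lemma 9.** Given a string $d$ of length $n$ and a closed set $G\subseteq Y_n$ that is a tower or empty, we can run a search which, if it succeeds, computes a point $y_d\in Y_n$. If $G$ is a tower with profile $d$, then the search succeeds and $y_d\in G$.

*Proof.* A *trial* is given by a point $y\in Y_n$ and, for each $i$, a set $I_i$ of $d_i$ coordinates on level $i$. It defines $x_n,\dots,x_1$ in turn. Having defined $x_n,\dots,x_{i+1}$, it takes the section of $G$ at these values, and the projections of this section to the coordinates in $I_i$. Each projection is $\mathcal C$ or has at most one point. The trial waits until all of them are seen to differ from $\mathcal C$. It then computes the coordinates of $x_i$ in $I_i$ as above, and copies the others from $y$. It succeeds if all its waits end.

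Run all trials in which every coordinate of $y$ is eventually zero. Let $y_d$ be the result of the first one to succeed.

Suppose that $G$ has profile $d$. A point $y\in G$ attaining this profile gives a successful trial. Success depends on only finitely many bits of $y$, so the search succeeds.

Now consider any successful trial. Assume inductively that $x_n,\dots,x_{i+1}$ extend to a point of $G$, and that the boxes met so far have exactly $d_n,\dots,d_{i+1}$ singleton factors. The next box has singleton factors at all coordinates in $I_i$. By maximality of the profile, it has no others. So it contains $x_i$, and the induction continues. Hence $y_d\in G$. ∎

Let $F\subseteq Y_n\times\mathcal C^a$ be an answer set or empty, and let $G$ be its projection to $Y_n$. A *long candidate* is a point of $Y_n\times\mathcal C^a$, and it is *correct* if it lies in $F$. A *short candidate* is a point of $Y_n$, and it is *correct* if it lies in $G$.

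**Proposition 10.** Given $F$, a fixed number of concurrent calls to $\mathsf A$ suffices to produce either of the following lists, in such a way that some entry is correct whenever $F\neq\emptyset$:

1. $U_0$ long candidates;
2. one short candidate and $U_0-M_n-1$ long candidates.

*Proof.* For each string $d$, postpone queries until the search of Lemma 9 succeeds. Then query $\{y_d\}$ and the fibre $F[y_d]$. The answers form a long candidate, which is correct if $d$ is the profile of $G$. This proves (1).

Call a string *leading* if every digit following a non-maximal digit is $0$. There is exactly one leading string for each digit sum $0,\dots,M_n$. We replace the long candidates for these $M_n+1$ strings by one short candidate, obtained as follows.

On level $n$, query the top box of $G$. On a lower level, postpone the queries until all queries on all higher levels have become singletons. Then query the top box of the section of $G$ at their values.

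Suppose that the profile of $G$ is leading. If it is maximal, then $G$ is a singleton and the queries return its element. Otherwise, let $i$ be the level of its first non-maximal digit. Then $G=\{v\}\times B\times Y_{i-1}$ for some point $v$ and box $B$. The queries on levels $n,\dots,i$ return $v$ and a point of $B$. So the short candidate is correct. ∎

*Proof of $3\Rightarrow1$ in Theorem 2.* It suffices to find a point of a given answer set $F$ with $\lambda$ calls in the second round. Incorrectness of a candidate is semidecidable. Hence $\mathrm C_t\le_{\mathrm W}\mathsf A^{t-1}$ selects a correct entry from any list of $t$ candidates that contains one.

If $M_n\le a$, we use Proposition 10(1) in the first round. The selection then takes $U_0-1=\lambda$ calls.

Otherwise, let $r$ be least with $M_r>a$. The projection $G'$ of $G$ to the levels $n,\dots,r+1$ is a tower on those levels, with $U_r$ possible profiles. For each possible profile $u$, run the search of Lemma 9 on $G'$. Once it succeeds, query $\{y_u\}$, and make the queries of Proposition 10(2) for the section of $F$ at $y_u$. This section is empty or an answer set in $Y_r\times\mathcal C^a$. (If $r=n$, just apply Proposition 10(2) to $F$.)

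None of these queries depends on an oracle answer, so they form one round. Prefix each candidate with the answer to the corresponding query for $\{y_u\}$. We obtain $U_r$ short candidates and $U_0-(M_r+1)U_r$ long candidates for $F$. One of those belonging to the true profile of $G'$ is correct.

In the second round, select a correct candidate. Concurrently, query $F[y]$ for every short candidate $y$, using $a$ calls for each. This yields a point of $F$, and the number of calls is
$$(U_0-M_rU_r-1)+aU_r=\lambda.\qquad∎$$

## 5 Convex choice

For $n=1$, the lower bound remains true when the first round is strengthened to convex choice. In the separation of [3], we can moreover replace $\mathrm{LLPO}$ by $\mathrm{ACC}_{\mathbb N}$ at the same time.

**Theorem 11.** For every $k$:

1. If $l<\min\{a,m\}$, then $\mathrm C_{a+1}\star\mathsf A^m\not\le^*_{\mathrm W}\mathsf A^l\star\mathrm{XC}_k$.
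2. $\mathrm{ACC}_{\mathbb N}\star\mathsf A\not\le^*_{\mathrm W}\mathrm{XC}_k$.

*Proof.* We name $x\in[0,1]^k$ by sequences of rational vectors $z_j$ with $\|z_j-x\|_\infty<2^{-j}$. Call such a name *tight* if $z_j\in2^{-j}\mathbb Z^k\cap[0,1]^k$ and $\|z_j-x\|_\infty\le2^{-j-1}$ for all $j$. Every point has a tight name, and the tight names form a compact space.

Consider a continuous reduction of a choice problem to $\mathsf A^l\star\mathrm{XC}_k$. Define $W(p,z)$ and $S(p,z)$ as before, for all names $z$ of points in the convex set produced from $p$. Let $Z(p)$ be the set of tight names among these, and use it to define $\mu(p)$. The map $Z$ has a closed graph and takes its values in a fixed compact space. So Lemma 7 holds with the same proof, and its first part holds for all names, tight or not.

Le Roux and Ziegler [6, Theorem 5.2] proved that every non-empty co-c.e. closed convex subset of $\mathbb R^k$ contains a computable point. Relative to any oracle that computes the reduction, this gives:

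> $(*)$ If $q$ is computable, $V$ is open and $S(q,z)\subseteq V$ for some $z\in Z(q)$, then $F(q)\cap V$ contains a computable point.

To see this, intersect the convex set with small closed rational cubes around the point named by $z$. This gives computable points of the convex set arbitrarily near that point, and hence computable names $z'$ arbitrarily near $z$. By Lemma 7(1), we can arrange that $S(q,z')\subseteq V$. The box $W(q,z')$ has a computable point $w$, and $\varphi(q,z',w)$ is as required.

We also use the classical fact that, relative to any oracle, each non-empty clopen subset of $\mathcal C$ contains a non-empty co-c.e. closed set without computable points.

**(1)** We may assume that $a=m=l+1$. Suppose that choice for coloured towers in $\mathcal C^m\times\{0,\dots,m\}$ reduces continuously to $\mathsf A^l\star\mathrm{XC}_k$. For $0\le t\le m$, let $\mu_t$ be the least value of $\mu$ on names of the sets
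$$\{v\}\times\mathcal C^{m-t}\times\{0,\dots,m-t\},\qquad v\in\mathcal C^t.$$
It suffices to show that $\mu_{t+1}<\mu_t$ for all $t<m$, since then $l\ge\mu_0\ge m$.

Let $p$ attain $\mu_t$, with corresponding $v$, and put $b=m-t$. Work relative to an oracle computing $p$, $v$ and the reduction. Take a non-empty co-c.e. closed set $D\subseteq\mathcal C$ without computable points. The coloured tower
$$F=\bigl(\{v\}\times\mathcal C^b\times\{b\}\bigr)\cup\bigl(\{v\}\times D\times\mathcal C^{b-1}\times\{0,\dots,b-1\}\bigr)$$
is contained in $F(p)$. So it has a computable name $q$ near enough to $p$ that $\mu(q)\le\mu_t$. For $x\in D$, it contains
$$E=\{(v,x)\}\times\mathcal C^{b-1}\times\{0,\dots,b-1\}.$$
If $\mu_{t+1}\ge\mu_t$, then Lemma 7(3) gives $z\in Z(q)$ with $S(q,z)\subseteq E$. By $(*)$, the set $F$ has a computable point of colour less than $b$. This gives a computable point of $D$, a contradiction.

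**(2)** Consider choice for closed sets $F\subseteq\mathcal C\times\mathbb N$ whose projection to $\mathcal C$ is $\mathcal C$ or a singleton, and whose non-empty fibres omit at most one colour. The projection is computable as a closed set, since $x$ lies outside it iff $(x,0),(x,1)\notin F$. So this problem reduces to $\mathrm{ACC}_{\mathbb N}\star\mathsf A$. Suppose that it reduces continuously to $\mathrm{XC}_k$, so that $l=0$ in the notation above.

Let $S(p)=\bigcup_{z\in Z(p)}S(p,z)$. This set is compact. By compactness of the space of tight names, an open set containing $S(p)$ also contains $S(q)$ for all $q$ near $p$. If $F(p)$ projects onto $\mathcal C$, then so does $S(p)$, because for each $x$ the name $p$ is a limit of names of $F(p)\cap(\{x\}\times\mathbb N)$.

For clopen $O\subseteq\mathcal C$, let $\Gamma(p,O)$ be the finite set of colours occurring in $S(p)$ over $O$. Consider the pairs $(p,O)$ such that $F(p)$ projects onto $\mathcal C$, $O$ is non-empty and clopen, and $O\times\mathbb N\subseteq F(p)$. Choose such a pair minimising $|\Gamma(p,O)|$, and pick $c\in\Gamma(p,O)$.

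Work relative to an oracle computing $p$ and the reduction. Take a non-empty co-c.e. closed set $D\subseteq O$ without computable points. Let $q$ be a computable name of
$$F(p)\setminus\bigl((O\setminus D)\times\{c\}\bigr)$$
so near to $p$ that $\Gamma(q,O)\subseteq\Gamma(p,O)$. By $(*)$ with $V=O\times\{c\}$, we have $c\notin\Gamma(q,O)$.

Every finite prefix of $q$ extends to a name $q'$ of $F(p)\setminus((O\setminus O')\times\{c\})$, for some clopen $O'$ with $D\subseteq O'\subseteq O$. If the prefix is long enough, then
$$\Gamma(q',O')\subseteq\Gamma(q,O)\subseteq\Gamma(p,O)\setminus\{c\}.$$
The pair $(q',O')$ contradicts the choice of $(p,O)$. ∎

Pauly and Soldà [8] proved that a problem $f$ with codomain $\mathbb N$ is discontinuous iff $\mathrm{ACC}_{\mathbb N}\le^*_{\mathrm W}f$. If $f$ is continuous, then $f\star\mathsf A\le^*_{\mathrm W}\mathsf A$. So for these problems we obtain a complete answer.

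**Corollary 12.** For a problem $f$ with codomain $\mathbb N$ and any $k\ge1$, the following are equivalent:

1. $f$ is continuous.
2. $f\star\mathrm{rDiv}\le^*_{\mathrm W}\mathrm{rDiv}^k$.
3. $f\star\mathrm{rDiv}\le^*_{\mathrm W}\mathrm{XC}_k$.

We do not know whether the threshold $\lambda$ of Theorem 2 also remains unchanged for $n\ge2$ when the first round may use convex choice.
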